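\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd,hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\laz}{\mathbb{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title{The stable range for the graded Grothendieck group\\ of a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}
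\maketitle

\begin{abstract}
For the smooth projective quadric $Q$ of an $n$-dimensional quadratic form over an arbitrary field, we prove that
$K_0(Q)$ is generated by the powers of the hyperplane class and by sheaves supported in codimension at least $n/4$.
Hence the $p$-th graded piece of the topological filtration is infinite cyclic for $n>4p$. This bound is optimal for
every $p\geq 2$, and it gives the $K$-theoretic version of N.Karpenko's stabilization conjecture in its sharp form.
To produce the cycles, we multiply the form by the regular representation of a large elementary abelian $2$-group
and pass to a Morava K-theory of large height. As an application we prove the sharp conjecture for Chow groups in
codimension four: in characteristic not $2$, the group $\CH^4(Q)$ is torsion-free for $n>16$. We also show that, in
characteristic zero, an anisotropic form from $I^{r+2}$ has torsion in $\CH^{2^r}$ only if it is similar to an
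$(r+2)$-fold Pfister form. This sharpens a theorem of P.Sechin and N.Semenov.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{Intro}

Below the middle degree, a smooth complex hypersurface has the same cohomology as the ambient projective space.
Algebraic cycles over a non-closed field behave differently, already in the case of quadrics.
Let $Q$ be the smooth projective quadric defined by a form $q$ of dimension $n$, and let $h$ be the hyperplane class.
For $2p<\dim(Q)$, the group $\CH^p(Q)$ is the direct sum of $\zz\cdot h^p$ and a torsion group, which reflects
fine properties of $q$. M.Rost computed this torsion for Pfister forms in \cite{Ro}, and N.Karpenko and
A.Merkurjev showed in \cite{KM} that it may be infinite.

The Grothendieck group $K(Q)=K_0(Q)$ is much more accessible. It was computed by R.Swan \cite{Sw} in terms of the
even Clifford algebra of $q$. It carries the {\it topological filtration} $\tau^{\bullet}$ by codimension of support,
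and there are surjections
\begin{equation}
\label{CHgr}
\CH^p(Q)\longrightarrow\gr^pK(Q)=\tau^pK(Q)/\tau^{p+1}K(Q),
\end{equation}
which have torsion kernels and are bijective for $p\leq 3$. Starting with \cite{Ka90}, these maps have been the main
source of information on cycles of small codimension. The difficulty is that Swan's theorem does not describe the filtration.

The {\it stabilization conjecture} of N.Karpenko \cite[Conjecture 0.1]{Ka91} says that $\CH^p(Q)$ has no torsion once $n$
is large with respect to $p$. In its sharp form (see \cite{Ka91}, \cite{Ka95}) it proposes the range $n>4p$.
In view of (\ref{CHgr}), this consists of two assertions: that $\gr^pK(Q)$ is generated by $h^p$ in this range, and that
(\ref{CHgr}) is injective there.

N.Karpenko proved the sharp form for $p=2$ in \cite{Ka90} and for $p=3$ in \cite{Ka95}. The latter case uses M.Rost's
classification of $14$-dimensional forms with trivial discriminant and Clifford invariant. For $p=4$ he obtained
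the range $n>24$, see \cite[\S 8]{Ka95}, and he bounded the order of the torsion for $n>8$ in \cite{Ka96}.
The cases $p\leq 3$ were extended to characteristic $2$ by Y.Hu, A.Laghribi and P.Sun \cite{HLS}. For $p\geq 5$,
we know of no published range valid for all forms, even for $\gr^pK(Q)$. For forms from a power $I^{r+2}$
of the fundamental ideal of the Witt ring, P.Sechin and N.Semenov \cite{SS} proved that the torsion vanishes in
codimensions less than $2^r$, and estimated it in codimension $2^r$.

Here we prove the first of the two assertions for all $p$ and over all fields:
$$
\gr^pK(Q)=\zz\cdot h^p\qquad\text{for}\quad n>4p.
$$
This is Theorem \ref{MAIN}. The number $4p$ cannot be lowered. To our knowledge, examples of this go back to
N.Karpenko, and we include a short proof for completeness.

As in \cite{Ka95}, the essential case is that of a form from $I^3$. Then the class of a maximal linear subspace of
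the split quadric belongs to $K(Q)$, and the problem is to represent it, modulo powers of $h$, by cycles of large
codimension defined over the base field. We use no classification of forms for this. Instead, we multiply $q$ by
the regular representation of $(\mu_2)^d$, for a large $d$. This gives a family of quadrics over an approximation to the
classifying space of $(\mu_2)^d$, whose generic member comes from $I^{d+3}$. By a theorem of \cite{SS}, the maximal linear
subspace of the generic member is rational in the Morava K-theory of height $d+1$. We spread this class over the family and restrict it to the
constant subfamily with fiber $Q$. The restriction is divisible by a power of an Euler class, and an exact computation
of this power produces the cycles we need.

The Euler class of the regular representation enters in the same way as in D.Quillen's treatment of Steenrod operations
in cobordism \cite{Qu71}. Its computation uses the description of the cohomology of an abelian group by the torsion
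points of a formal group, as in M.Hopkins, N.Kuhn and D.Ravenel \cite{HKR}. It is a quantitative version of the fact, known
in topology from \cite{GS} and \cite{AMS}, that inverting such a class lowers the height.

For $p=4$ the second assertion is also available, and so we obtain the sharp conjecture in codimension four, in
characteristic not $2$. The bound $24$ is replaced by the optimal bound $16$, see Theorem \ref{CH4}. For $p=3$ we get a
proof which does not use Rost's classification. We do not treat the kernel of (\ref{CHgr}) for $p\geq 5$, and
we make no claim about the torsion in $\CH^p$ of an arbitrary quadric in these codimensions.

The construction works equally well for forms from $I^{r+2}$, for any $r$, see Theorem \ref{MAINcob}. It allows us to
decide exactly when the torsion in codimension $2^r$ estimated in \cite{SS} is present, see Theorem \ref{In}.

Section \ref{Free} collects the facts on oriented theories and on quadrics which we use. Section \ref{Euler} is purely
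algebraic and contains the computation of the Euler class. In Section \ref{Reg} we introduce the family of quadrics.
Theorems \ref{MAIN} and \ref{MAINcob} are stated and proved in Section \ref{sect-MAIN}, and Section \ref{Chow}
contains the applications to Chow groups.

\section{Free theories and quadrics}
\label{Free}

Varieties are quasi-projective. Quadratic forms are non-degenerate, that is, their projective quadrics are smooth.
Our reference for quadratic forms is \cite{EKM}. Whenever algebraic cobordism or Morava K-theory is used, the base
field $k$ has characteristic zero.

\subsection{Free theories}

Let $\Omega^*$ be the algebraic cobordism of M.Levine and F.Morel \cite{LM}. Its coefficient ring is the Lazard ring
$\laz=\oplus_{i\geq 0}\laz_i$, which we grade by dimension. It is a polynomial ring on generators $x_i\in\laz_i$, $i\geq 1$.
A ring homomorphism $\laz\to R$ is the same as a formal group law $F$ over $R$. It defines the {\it free theory}
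$A^*=\Omega^*\otimes_{\laz}R$, which need not be graded. We write $[2](z)=F(z,z)$. The coefficient of $z^j$ in this
series comes from $\laz_{j-1}$.

We use the following facts from \cite{LM}.
\begin{itemize}
\item[$(F1)$] A free theory satisfies the projective bundle formula, homotopy invariance for affine bundles,
the localization sequence and the excess intersection formula \cite[Theorem 6.6.9]{LM}.
\item[$(F2)$] Let $X\to B$ be a smooth morphism of smooth varieties, where $B$ is irreducible with generic point $\eta$. Then the
restriction $A^*(X)\to A^*(X_{\eta})$ is surjective. Indeed, a cobordism cycle spreads over an open subset of $B$,
and then extends by localization.
\item[$(F3)$] For a smooth $X$, the $\laz$-module $\Omega^*(X)$ is generated by the groups $\Omega^j(X)$ with $j\geq 0$.
This follows from the generalized degree formula \cite[Theorem 4.4.7]{LM}.
\end{itemize}

Let $\tau^pA^*(X)$ consist of the elements which vanish outside some closed subset of codimension $\geq p$, and let $\gr^p=\tau^p/\tau^{p+1}$.
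The image of $\Omega^p(X)$ lies in $\tau^pA^*(X)$.

The Grothendieck group $K(X)$ is the free theory with $R=\zz$ and $F(x,y)=x+y-xy$, see \cite[Theorem 1.2.18]{LM}.
This law is obtained by setting $v=1$ in the law $x+y-vxy$, which is given by a graded homomorphism $\laz\to\zz[v]$
with $\deg(v)=1$. By resolution of singularities, and since $[\pp^1]$ maps to $1$, the group $\tau^pK(X)$ is exactly the image of $\Omega^p(X)$.
In particular, it is respected by pull-backs.

For $s\geq 1$, the {\it Morava K-theory} $K(s)^*$ is the free theory with $R=\zz_{(2)}$ whose logarithm is
$\sum_{i\geq 0}2^{-i}z^{2^{si}}$. It is obtained by setting $v_s=1$ in a graded homomorphism
$\laz\to\zz_{(2)}[v_s]$, where $\deg(v_s)=2^s-1$ and
$$
[2](z)\equiv v_sz^{2^s}+(\text{higher terms})\pmod 2 .
$$
Our main external input is the following result, which rests on the Milnor conjecture.

\begin{theorem}[{P.Sechin, N.Semenov, \cite[Proposition 6.18]{SS}}]
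\label{SSsplit}
If $q\in I^{s+2}(k)$, then the $K(s)$-motive of its quadric $Q$ is a direct sum of Tate motives. In particular,
$K(s)^*(Q)\to K(s)^*(Q_E)$ is bijective for every field extension $E/k$.
\end{theorem}

\subsection{The coefficient of the middle class}
\label{coef}

On a quadric or a quadric bundle, $h$ denotes $c_1(\co(1))$. The next two lemmas are standard. For the
theory $K$ they hold in any characteristic, with the same proofs.

\begin{lemma}
\label{gen}
Let $\mathcal V$ be a quadratic bundle of rank $n\geq 3$ on a smooth variety $X$, and let $\mathcal W\subset\mathcal V$ be a totally
isotropic subbundle of rank $\lfloor n/2\rfloor$. Let $\cq\subset\pp(\mathcal V)$ be the quadric bundle. Then
$A^*(\cq)$ is generated as an $A^*(X)[h]$-module by $1$ and the class of $\pp(\mathcal W)$.
\end{lemma}

\begin{proof}
The complement of $\pp(\mathcal W)$ in $\cq$ is an affine bundle over $\pp(\mathcal V/\mathcal W^{\perp})$, and on this complement
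$\co(1)$ is the pull-back of $\co(1)$. It remains to apply $(F1)$.
\end{proof}

\begin{lemma}
\label{graded}
Let $A^*$ be $K$ or $K(s)^*$, with coefficient ring $R$. Let $Q$ be a quadric with $A^*(Q)=R[h]+\tau^cA^*(Q)$, where $c\leq\dim(Q)$.
Then, for $0\leq p<c$, the $R$-module $\gr^pA^*(Q)$ is free on $h^p$.
\end{lemma}

\begin{proof}
Let $D=\dim(Q)$. Multiplication by $h$ raises the filtration, $\tau^{D+1}=0$, and $h^D$ has degree $2$.
So $h^i$ is not a torsion element of $\gr^i$, for $i\leq D$. Write an element of $\tau^p$ as $\sum_ia_ih^i+y$
with $a_i\in R$ and $y\in\tau^c$. We get successively $a_0=\ldots=a_{p-1}=0$, and the class of our element in $\gr^p$ is $a_ph^p$.
\end{proof}

Let now $q$ be a form of even dimension $2m\geq 4$ on a space $V$ over $k$. Fix an extension $k'/k$, of degree a power of
$2$, over which $q$ is hyperbolic, and a totally isotropic subspace $W\subset V_{k'}$ of dimension $m$.
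Let $W'$ be another such subspace with $\dim(W\cap W')=m-1$, and let $l,l'\in A^*(Q_{k'})$ be the classes of $\pp(W)$ and $\pp(W')$.
If $\pi$ is the projection to the point, then
\begin{equation}
\label{ll}
hl=[\pp(W\cap W')]=hl',\qquad \pi_*(l)=\pi_*(l'),\qquad \pi_*\bigl(l(l-l')\bigr)=\epsilon\in\{\pm1\}.
\end{equation}
The last number comes from $\laz_0=\zz$, so it can be computed in the Chow ring, where it is well known.

\begin{definition}
For a smooth variety $X$ over $k$, define $\kappa_X:A^*(Q\times X)\to A^*(X_{k'})$ by
$$
\kappa_X(x)=\epsilon\cdot(\pi\times id)_*\bigl(x_{k'}\cdot(l-l')\bigr).
$$
For $X=\operatorname{Spec}(k)$ we write $\kappa:A^*(Q)\to R$.
\end{definition}

The map $\kappa_X$ is $A^*(X)$-linear and commutes with the change of coefficients. By (\ref{ll}), for polynomials
$\alpha,\beta$ with coefficients in $A^*(X_{k'})$,
\begin{equation}
\label{kappa}
x_{k'}=\alpha(h)+\beta(h)\cdot l\qquad\Longrightarrow\qquad\kappa_X(x)=\beta(0).
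\end{equation}
In algebraic cobordism, $\kappa$ maps $\Omega^j(Q)$ to $\laz_{m-1-j}$. So
$$
J(q):=\kappa(\Omega^*(Q))\subset\laz
$$
is a homogeneous ideal. By $(F3)$, it is generated in degrees $\leq m-1$.

\subsection{The theorem of Swan}

In this subsection the field $k$ is arbitrary. Let $C_0(q)$ be the even Clifford algebra. We call it {\it split} if it is a matrix algebra
over $k$, or a product of two such. For an even-dimensional form in characteristic not $2$, this is equivalent to
$q\in I^3(k)$, by Merkurjev's theorem. In \cite{Sw}, R.Swan constructs, over any base ring and compatibly with
base change, a vector bundle $U$ on $Q$ with a right action of $C_0(q)$. For a finitely generated projective $C_0(q)$-module $M$, put
$u(M)=[U\otimes_{C_0(q)}M]$.

\begin{theorem}[{R.Swan, \cite[Theorem 1]{Sw}}]
\label{Swan}
Let $\dim(q)=n\geq 3$. The classes of $\co(-i)$, $0\leq i\leq n-3$, together with the map $u$, give an isomorphism
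$\zz^{n-2}\oplus K_0(C_0(q))\cong K(Q)$.
\end{theorem}

In particular, if $C_0(q)$ is split, then $K(Q)$ does not change under field extensions.

\section{Powers of the Euler class}
\label{Euler}

Fix integers $r,d\geq 1$ and put $s=r+d$. Let $O=\ff_2[[v]]$, and let $F$ be a formal group law over $O$ such that
\begin{equation}
\label{two}
[2](z)=vz^{2^r}+(\text{higher terms}),\qquad [2](z)\equiv z^{2^s}+(\text{higher terms})\pmod v .
\end{equation}
Consider the ring
$$
\widetilde S=O[[z_1,\ldots,z_d]]/([2](z_1),\ldots,[2](z_d)).
$$
By the Weierstrass preparation theorem, it is a finite free $O$-module, and
$\widetilde S/v=\ff_2[z_1,\ldots,z_d]/(z_1^{2^s},\ldots,z_d^{2^s})$.
For a non-empty $I\subset\{1,\ldots,d\}$, let $z_I$ be the formal sum of the $z_i$, $i\in I$. Put
$$
e=\prod_{I\neq\emptyset}z_I\in\widetilde S .
$$

\begin{lemma}
\label{idem}
There is a unit $\mu\in O^{\times}$ such that $e^{2^{r+1}}=\mu v\cdot e^{2^r}$.
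\end{lemma}

\begin{proof}
Let $F'$ be the law obtained from $F$ by raising the coefficients to the power $2^r$. Then $z\mapsto z^{2^r}$ is a homomorphism
$F\to F'$. In characteristic $2$, a homomorphism of formal group laws with zero linear term factors through the Frobenius.
Applying this $r$ times, we get $[2](z)=g(z^{2^r})$ for a homomorphism $g:F'\to F$. By (\ref{two}), $g'(0)=v$, and the
Weierstrass polynomial of $g$ has the form
$$
P(w)=w^{2^d}+\ldots+\mu v\cdot w,\qquad\mu\in O^{\times}.
$$
Let $\Lambda$ be the set of roots of $P$ in an algebraic closure of $\ff_2((v))$. It is the kernel of $g$, so it is a group under $F'$.
Differentiating $g(F'(w,\lambda))=g(w)$ at $w=0$, for $\lambda\in\Lambda$, we see that all roots are simple.
The $2$-series of $F'$ is $g(w)^{2^r}$. Hence $\Lambda\cong(\zz/2)^d$, and the product of its non-zero elements is $\mu v$.

The ring $T=O[[w_1,\ldots,w_d]]/(P(w_1),\ldots,P(w_d))$ is free over $O$. Since $P$ is separable, evaluation embeds $T$
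into the ring of functions on $\Lambda^d$. Let $w_I$ be the $F'$-sum of the $w_i$, $i\in I$, and let $f=\prod_{I\neq\emptyset}w_I$.
At a point of $\Lambda^d$ which is a basis of $\Lambda$, the value of $f$ is $\mu v$. At any other point it is $0$.
So $f^2=\mu v\cdot f$ in $T$. The homomorphism $T\to\widetilde S$ given by $w_i\mapsto z_i^{2^r}$ maps $f$ to $e^{2^r}$.
\end{proof}

\begin{lemma}
\label{nonzero}
The element $e^{2^{r+1}-1}$ is not divisible by $v$ in $\widetilde S$.
\end{lemma}

\begin{proof}
In $\ff_2[[z_1,\ldots,z_d]]$, the homogeneous component of $e$ of the lowest degree is $\prod_{I\neq\emptyset}\sum_{i\in I}z_i$.
Its lexicographically leading monomial is $\prod_iz_i^{2^{d-i}}$. So the series $e^{2^{r+1}-1}$ contains the monomial
$\prod_iz_i^{(2^{r+1}-1)2^{d-i}}$. All the exponents here are less than $2^{r+d}=2^s$. Hence this series does not belong to the monomial ideal
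$(z_1^{2^s},\ldots,z_d^{2^s})$.
\end{proof}

\begin{proposition}
\label{power}
Let $m\geq 2^r$ and $a=\lfloor m/2^r\rfloor-1$. Then $e^m\notin v^{a+1}\widetilde S$.
\end{proposition}

\begin{proof}
We have $m\leq 2^ra+2^{r+1}-1$, so it is enough to consider the case of equality. Since $2^{r+1}-1\geq 2^r$, Lemma \ref{idem} then gives
$e^m=(\mu v)^a\cdot e^{2^{r+1}-1}$. As $\widetilde S$ is free over $O$, the statement follows from Lemma \ref{nonzero}.
\end{proof}

\section{Multiplication by the regular representation}
\label{Reg}

Let $B_N$ be the complement of the zero section in the total space of $\co(2)$ on $\pp^{N-1}$. This is the usual
approximation to the classifying space of $\mu_2$. Fix $d\geq 1$ and put $B=(B_N)^{\times d}$. This variety is smooth and geometrically
irreducible. Denote its generic point by $\eta$.

Let $L_i$ be the pull-back of $\co(1)$ from the $i$-th factor. For a free theory $A^*$ with coefficient ring $R$, put $z_i=c_1(L_i)$.
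By $(F1)$, for any smooth $X$,
\begin{equation}
\label{kunneth}
A^*(X\times B)=A^*(X)\otimes_RS,\qquad\text{where}\quad S=R[[z_1,\ldots,z_d]]/\bigl(z_i^N,\,[2](z_i)\bigr)_{1\leq i\leq d}.
\end{equation}
In particular, $A^*(B)=S$ does not change under field extensions. The restriction to the generic point is the map $S\to R$
which takes the constant term.

The square of $L_i$ has a tautological trivialization. So, for $I\subset\{1,\ldots,d\}$, the line bundle $L_I=\otimes_{i\in I}L_i$ carries
a non-degenerate symmetric bilinear form, and $L_{\emptyset}=\la 1\ra$. Consider the orthogonal sums
$$
\rho=\bigoplus_IL_I,\qquad\overline{\rho}=\bigoplus_{I\neq\emptyset}L_I .
$$
These are the bundles associated with the regular representation of $(\mu_2)^d$ and with its non-trivial part. The form
$\rho_{\eta}$ is a product of $d$ forms $\la 1,t_i\ra$, and so is a $d$-fold Pfister form over $k(B)$. The top Chern class of $\overline{\rho}$ is
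$e=\prod_{I\neq\emptyset}z_I\in S$, where $z_I=c_1(L_I)$ is the formal sum of the $z_i$, $i\in I$.

Let $(V,q)$ be a form of dimension $2m\geq 4$ over $k$, with $k'$ and $W$ as in Subsection \ref{coef}.
Let $\cq\subset\pp(V\otimes\rho)$ be the quadric bundle over $B$ defined by $q\otimes\rho$. The summand $V\otimes L_{\emptyset}$
gives a closed embedding
$$
\iota:Q\times B\longrightarrow\cq .
$$
We define the map $\kappa$ for the quadric $\cq_{\eta}$ using the extension $k'(B)/k(B)$ and the subspace $W\otimes\rho_{\eta}$.

\begin{proposition}
\label{restr}
For any $\xi\in A^*(\cq)$, there is $b\in S$ with constant term $\kappa(\xi_{\eta})$ such that
$$
\kappa_B(\iota^*\xi)=b\cdot e^m .
$$
\end{proposition}

\begin{proof}
Both sides are computed over $k'$, so we may assume that $k'=k$. Let $\lambda\in A^*(\cq)$ be the class of $\pp(W\otimes\rho)$.
By Lemma \ref{gen}, $\xi=\alpha(h)+\beta(h)\lambda$ for some polynomials $\alpha,\beta$ with coefficients in $S$. Put $b=\beta(0)$.
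By (\ref{kappa}) applied to $\cq_{\eta}$, the constant term of $b$ is $\kappa(\xi_{\eta})$.

We have a cartesian square of closed embeddings of smooth varieties
$$
\begin{CD}
\pp(W)\times B @>>> \pp(W\otimes\rho)\\
@VVV @VVV\\
Q\times B @>{\iota}>> \cq .
\end{CD}
$$
The variety $Q\times B$ is the transversal intersection of $\cq$ and $\pp(V)\times B$ in $\pp(V\otimes\rho)$. So the normal bundle of $\iota$
is $V\otimes\overline{\rho}\otimes\co(1)$. The normal bundle of the upper arrow is $W\otimes\overline{\rho}\otimes\co(1)$.
Hence the excess bundle is $(V/W)\otimes\overline{\rho}\otimes\co(1)$, and
$$
\iota^*\lambda=l\cdot\prod_{I\neq\emptyset}F(h,z_I)^m .
$$
For $h=0$ the product is equal to $e^m$. Now (\ref{kappa}) gives $\kappa_B(\iota^*\xi)=\beta(0)\cdot e^m$.
\end{proof}

\section{Main result}
\label{sect-MAIN}

We can now determine the stable range.

\begin{theorem}
\label{MAIN}
Let $k$ be an arbitrary field, and let $Q$ be the quadric of a form $q$ of dimension $n\geq 3$ over $k$. Then
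\begin{equation}
\label{main}
K(Q)=\zz[h]+\tau^{\lceil n/4\rceil}K(Q).
\end{equation}
In particular, for $n>4p$, the group $\gr^pK(Q)$ is infinite cyclic with generator $h^p$.

Conversely, for every $p\geq 2$, there is a form of dimension $4p$ over some field for which $\gr^pK(Q)$ has non-zero torsion.
\end{theorem}

The cycles needed for (\ref{main}) are supplied by the case $r=1$ of the following statement on algebraic cobordism.

\begin{theorem}
\label{MAINcob}
Let $k$ have characteristic zero, and let $r\geq 1$. Let $q\in I^{r+2}(k)$ be a form of dimension $2m$, where $m\geq 2^r$. Put
$$
a=\lfloor m/2^r\rfloor-1,\qquad c=m-1-a(2^r-1).
$$
Let $\theta:\laz\to\ff_2[v]$, with $\deg(v)=2^r-1$, be a graded homomorphism whose formal group law satisfies
$[2](z)=vz^{2^r}+(\text{higher terms})$. Then there is $x\in\Omega^c(Q)$ such that $\theta(\kappa(x))=v^a$.
\end{theorem}

\subsection{Construction of cycles}

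\begin{proof}[Proof of Theorem \ref{MAINcob}]
The element $v$ is a coefficient of the $2$-series, so $\theta$ is surjective and $\theta(J(q))$ is a homogeneous ideal of $\ff_2[v]$.
It is enough to show that this ideal contains $v^a$, since the homogeneous part of $J(q)$ of the relevant degree is
$\kappa(\Omega^c(Q))$. Suppose, on the contrary, that $\theta(J(q))\subset(v^{a+1})$.

Choose $s$ with $2^s>m$. Then $d=s-r\geq 1$. Let $\theta_s:\laz\to\ff_2$ be the homomorphism which defines the theory $K(s)^*/2$.
It vanishes on $\laz_i$ for $0<i<2^s-1$. Define a ring homomorphism
$$
\psi:\laz\to O=\ff_2[[v]],\qquad\psi(x_i)=\theta(x_i)+\theta_s(x_i).
$$
It has the following two properties:
\begin{itemize}
\item[$(i)$] $\psi$ coincides with $\theta$ on $\laz_i$ for $i<2^s-1$;
\item[$(ii)$] $\psi\equiv\theta_s\pmod v$.
\end{itemize}
By $(i)$ and $(ii)$, the formal group law of $\psi$ satisfies (\ref{two}). The ideal $J(q)$ is generated in degrees $\leq m-1<2^s-1$, so $(i)$ also gives
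$\psi(J(q))\subset v^{a+1}O$.

Put $R=O/v^{a+1}$, and let $A^*$ be the free theory over $R$ defined by $\psi$. By the last inclusion, the map
$\kappa:A^*(Q)\to R$ is zero. The ring $\widetilde S/v^{a+1}$ is finite and local, so the $z_i$ are nilpotent in it.
Hence, for $N$ large, the ring $S=A^*(B)$ of (\ref{kunneth}) coincides with $\widetilde S/v^{a+1}$. Fix such an $N$.
By (\ref{kunneth}), $A^*(Q\times B)$ is generated over $S$ by $A^*(Q)$. Therefore
\begin{equation}
\label{zero}
\kappa_B:A^*(Q\times B)\to S\quad\text{is the zero map.}
\end{equation}

On the other hand, the form $q\otimes\rho_{\eta}$ belongs to $I^{r+2+d}(k(B))=I^{s+2}(k(B))$. By Theorem \ref{SSsplit}, the class of
$\pp(W\otimes\rho_{\eta})$ is defined over $k(B)$ in the theory $K(s)^*$. So $\kappa$ takes the value $1$ on $K(s)^*(\cq_{\eta})/2$.
By $(ii)$, the latter group is $A^*(\cq_{\eta})/v$. Using $(F2)$, we find $\xi\in A^*(\cq)$ with $\kappa(\xi_{\eta})\equiv 1\pmod v$.

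By Proposition \ref{restr}, $\kappa_B(\iota^*\xi)=b\cdot e^m$, where $b\equiv 1$ modulo the maximal ideal $(v,z_1,\ldots,z_d)$ of $S$.
So $b$ is invertible, and (\ref{zero}) gives $e^m=0$ in $\widetilde S/v^{a+1}$. This contradicts Proposition \ref{power}.
\end{proof}

\subsection{Forms with split Clifford algebra}

\begin{proposition}
\label{splitcase}
The equality {\rm (\ref{main})} holds if $C_0(q)$ is split.
\end{proposition}

\begin{proof}
{\it Step 1: $n=2m$ and $k$ has characteristic zero.}
Here $q\in I^3(k)$ and $m\geq 2$. Apply Theorem \ref{MAINcob} with $r=1$, taking for $\theta$ the law $x+y-vxy$ modulo $2$. We have
$$
c=m-\lfloor m/2\rfloor=\lceil n/4\rceil .
$$
Passing from $\Omega^*$ to $K$, we obtain $x\in\tau^cK(Q)$ such that $\kappa(x)$ is odd.

By Theorem \ref{Swan}, we may identify $K(Q)$ with $K(Q_{k'})$ as a ring. The filtration $\tau^{\bullet}$ below is always the one
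defined over $k$. By Lemma \ref{gen}, the $\zz[h]$-module $K(Q)/(\zz[h]+\tau^cK(Q))$ is generated by $l$.
Write $x=\alpha(h)+\beta(h)l$. Then $\beta(h)$ annihilates this module, and $\beta(0)=\kappa(x)$ is odd.
The module is also annihilated by $[k':k]$, which is a power of $2$. Indeed, $[k':k]\cdot l$ is the push-forward of $l$ from $Q_{k'}$,
so it belongs to $\tau^{m-1}K(Q)\subset\tau^cK(Q)$. As $h$ is nilpotent, $\beta(h)$ and $[k':k]$ generate the unit ideal of $\zz[h]$.
Hence the module is zero.

{\it Step 2: $n=2m$ and $k$ has positive characteristic.}
Let $\mathcal R$ be a complete discrete valuation ring with residue field $k$ and with fraction field $E$ of characteristic zero.
Lift $q$ to a form $\tilde q$ over $\mathcal R$. Its quadric $\widetilde Q$ is smooth over $\mathcal R$.
The algebra $C_0(\tilde q)$ is Azumaya over its \'etale center and has split reduction. Since $\mathcal R$ is henselian,
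it is split. In particular, Step 1 applies to $\widetilde Q_E$.

The restriction $K(\widetilde Q)\to K(Q)$ is surjective by Theorem \ref{Swan}, because simple $C_0(q)$-modules lift to projective
$C_0(\tilde q)$-modules. The special fiber has trivial normal bundle, so this restriction factors through a specialization map
$\sigma:K(\widetilde Q_E)\to K(Q)$. Thus $\sigma$ is surjective, and $\sigma(h^i)=h^i$. For a subvariety $Z\subset\widetilde Q_E$, it maps
$[\co_Z]$ to the class of the special fiber of the closure of $Z$, which has the same dimension as $Z$. So $\sigma$ respects
$\tau^{\bullet}$, and (\ref{main}) for $Q$ follows.

{\it Step 3: $n=2m-1$.}
In any characteristic, $q$ is a subform of a $2m$-dimensional form $q'$ with trivial discriminant, and then
$C_0(q')\cong C_0(q)\times C_0(q)$ is split. The quadric $Q$ is a hyperplane section of the quadric $Q'$ of $q'$.
The restriction $K(Q')\to K(Q)$ respects $h$ and $\tau^{\bullet}$. It is surjective. Indeed, by Theorem \ref{Swan} this can be checked over
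an algebraic closure. There a maximal linear subspace of $Q'$ meets $Q$ in a maximal linear subspace of $Q$, of dimension one less, and Lemma \ref{gen} applies.
So (\ref{main}) for $Q$ follows from (\ref{main}) for $Q'$.
\end{proof}

\subsection{The general case}

Let $q$ be arbitrary, and put $c=\lceil n/4\rceil$. By Theorem \ref{Swan}, $K(Q)$ is generated by $\zz[h]$ and the classes $u(M)$, where $M$
is a simple $C_0(q)$-module. Let $E$ be a maximal subfield of the division algebra $\operatorname{End}_{C_0(q)}(M)$.

The algebra $C_0(q_E)$ is split. For $n$ odd, $C_0(q)$ is central simple, and this is clear. For $n$ even, the form $q_E$ has trivial discriminant,
and one of the two factors of $C_0(q_E)$ is split. So is the other, since both are Brauer equivalent to the full Clifford algebra of $q_E$.

The action of $E$ makes $M$ a $C_0(q_E)$-module, and $u(M)$ is the push-forward of the corresponding class on $Q_E$ along the finite morphism
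$Q_E\to Q$. This push-forward respects $\tau^{\bullet}$, and it maps $\zz[h]$ into $\zz[h]$ by the projection formula. By Proposition \ref{splitcase},
$u(M)\in\zz[h]+\tau^cK(Q)$. This proves (\ref{main}).

The inequality $n>4p$ means that $p<c$. So the statement on $\gr^pK(Q)$ follows from Lemma \ref{graded}.

\subsection{The sharpness}

Let $p\geq 2$. Take a field $k_0$ of characteristic zero and a form $q_0\in I^2(k_0)$ of dimension $2p$ such that $C_0(q_0)\cong D\times D$
for a division algebra $D$ of degree $2^{p-1}$. The generic $2p$-dimensional form with trivial discriminant has this property.
Let $Q_0$ be its quadric. Over a splitting field, a simple $C_0(q_0)$-module becomes a sum of $2^{p-1}$ isomorphic modules. So, by
Theorem \ref{Swan} and (\ref{kappa}), and since $\kappa(\Omega^p(Q_0))\subset\laz_{-1}=0$, we have
\begin{equation}
\label{index}
\kappa(K(Q_0))\subset 2^{p-1}\zz,\qquad\kappa(\tau^pK(Q_0))=0 .
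\end{equation}

Apply the construction of Section \ref{Reg} to $q_0$, with $d=1$, $N=p+1$ and $A^*=K$. Here $e=z$ and $z^2=2z$, so that
$S=\zz\oplus(\zz/2^p)\cdot z$. Put $k=k_0(B)$ and $Q=\cq_{\eta}$. This is the quadric of the $4p$-dimensional form
$q_0\otimes\la 1,t\ra\in I^3(k)$.

We claim that $\kappa$ takes only even values on $\tau^{p+1}K(Q)$. Any $x\in\tau^{p+1}K(Q)$ extends, by taking closures of
subvarieties, to some $\xi\in\tau^{p+1}K(\cq)$. By (\ref{kunneth}) for Chow groups,
$$
\iota^*\xi\in\tau^{p+1}K(Q_0\times B)=\sum_{j\geq 0}\tau^{p+1-j}K(Q_0)\cdot z^j .
$$
By (\ref{index}), $\kappa_B$ kills the summands with $j\leq 1$, and it maps the others into $2^{p-1}z^2S=2^pzS=0$.
On the other hand, by Proposition \ref{restr},
$$
\kappa_B(\iota^*\xi)=b\cdot z^p=\kappa(x)\cdot 2^{p-1}z .
$$
Since $z$ has order $2^p$, the number $\kappa(x)$ is even, as claimed.

As $C_0$ of our form is split, $\kappa$ takes the value $1$ on $K(Q)$, while it vanishes on $\zz[h]$. Hence
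$K(Q)\neq\zz[h]+\tau^{p+1}K(Q)$. But $K(Q)=\zz[h]+\tau^pK(Q)$ by (\ref{main}). So $\gr^pK(Q)$ is not generated by $h^p$.
We have $2p<\dim(Q)$, so over a splitting field this group becomes $\zz\cdot h^p$. The kernel of the restriction is therefore
non-zero, and it is torsion by the transfer argument. Theorem \ref{MAIN} is proved. \qed

\section{Torsion in Chow groups}
\label{Chow}

Since (\ref{CHgr}) is bijective for $p\leq 3$ (see \cite{Ka90} and \cite{HLS}), Theorem \ref{MAIN} contains the vanishing of
the torsion in $\CH^2(Q)$ for $n>8$, and in $\CH^3(Q)$ for $n>12$. In arbitrary codimension, it gives the following.

\begin{corollary}
Over any field, if $n>4p$, then $c_p(E)\in\zz\cdot h^p\subset\CH^p(Q)$ for every vector bundle $E$ on $Q$.
\end{corollary}

\begin{proof}
By (\ref{main}), $[E]$ is a combination of the classes $[\co(i)]$ outside a closed subset of codimension $>p$. Removing such a subset does not change $\CH^p$.
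\end{proof}

\subsection{Codimension four}

\begin{theorem}
\label{CH4}
Let $k$ have characteristic not $2$, and let $\dim(q)>16$. Then $\CH^4(Q)=\zz\cdot h^4$. The number $16$ cannot be lowered.
\end{theorem}

We need to compare $\CH^4(Q)$ with $\gr^4K(Q)$. The relation of this comparison to Galois cohomology of degree $4$ is due to N.Karpenko
\cite{Ka96}. We give a proof of the part which we use.

\begin{lemma}
\label{K1}
Under the assumptions of Theorem \ref{CH4}, for $j=1,2,3$, the motivic cohomology group $H^{2j-1}(Q,\zz_{(2)}(j))$ is equal to
$(k^{\times}\otimes\zz_{(2)})\cdot h^{j-1}$.
\end{lemma}

\begin{proof}
By V.Voevodsky \cite{Vo}, for a smooth $X$, the map $H^i(X,\zz_{(2)}(j))\to H^i_{\et}(X,\zz_{(2)}(j))$ is bijective for
$i\leq j+1$ and injective for $i=j+2$. In our case $2j-1\leq j+2$, so the group in question embeds into its \'etale version.

The restriction from $\pp^{n-1}$ to $Q$ is bijective on \'etale cohomology with coefficients $\qq/\zz_{(2)}(j)$ in degrees less than $\dim(Q)$,
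by the weak Lefschetz theorem and the Hochschild--Serre spectral sequence. It is also bijective with coefficients $\qq(j)$, since
$2j<\dim(Q)$: Galois descent reduces this to the split quadric, which is cellular. By the five lemma and the projective bundle formula,
$$
H^{2j-1}_{\et}(Q,\zz_{(2)}(j))=\bigoplus_{i=1}^{j}H^{2i-1}_{\et}(k,\zz_{(2)}(i))\cdot h^{j-i}.
$$
The coefficient groups here are $k^{\times}\otimes\zz_{(2)}$ for $i=1$, zero for $i=2$, and $H^4(k,\qq/\zz_{(2)}(3))$ for $i=3$.
This settles the cases $j=1,2$.

For $j=3$, subtracting a multiple of $h^2$, we may assume that the \'etale image of our element is some $\gamma\in H^4(k,\qq/\zz_{(2)}(3))$.
The motivic cohomology $H^5(k(Q),\zz(3))$ of a field is zero, so $\gamma_{k(Q)}=0$. By \cite{Vo}, for any field $E\supset k$, the subgroup of
$H^4(E,\qq/\zz_{(2)}(3))$ killed by $2$ is $H^4(E,\zz/2)$. By the theorem of B.Kahn, M.Rost and R.Sujatha \cite{KRS}, the map
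$H^4(k,\zz/2)\to H^4(k(Q),\zz/2)$ is injective for $\dim(q)>16$. Hence $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CH4}]
The torsion of $\CH^*(Q)$ is $2$-primary, because $q$ splits over an extension of degree a power of $2$. So the injectivity of
(\ref{CHgr}) can be checked after localizing at $2$.

In the Brown--Gersten--Quillen spectral sequence \cite{Qu73}, the group $\gr^4K(Q)$ is obtained from $\CH^4(Q)$ by factoring out the images of
differentials which start from subquotients of $H^{j-1}(Q,\ck_j)=H^{2j-1}(Q,\zz(j))$, for $j=1,2,3$. For $t\in k^{\times}$, the class $t\cdot h^{j-1}$ is represented by
the constant function $t$ on a linear section of codimension $j-1$. It comes from $K_1$ of this section, so it is a permanent cycle.
By Lemma \ref{K1}, all these differentials vanish $2$-locally. Thus $\CH^4(Q)\cong\gr^4K(Q)$, which is $\zz\cdot h^4$ by Theorem \ref{MAIN}.

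The kernel of (\ref{CHgr}) is torsion, so the last statement follows from the second part of Theorem \ref{MAIN}.
\end{proof}

\subsection{Forms from the powers of the fundamental ideal}

For $q\in I^{r+2}(k)$, it is proved in \cite[Theorem 8.14]{SS} that $\CH^p(Q)$ has no torsion for $p<2^r$. For $p=2^r$, that theorem gives a finite upper
bound on the torsion, which is non-trivial for infinitely many values of $\dim(q)$. We show that only one of these values can actually carry torsion
for an anisotropic form.

\begin{theorem}
\label{In}
Let $k$ have characteristic zero, let $r\geq 1$, and let $q\in I^{r+2}(k)$. If $\dim(q)>2^{r+2}$, then $\CH^{2^r}(Q)$ is torsion-free.
Consequently, for a non-zero anisotropic $q\in I^{r+2}(k)$, the group $\CH^{2^r}(Q)$ has torsion if and only if $q$ is similar to an $(r+2)$-fold Pfister form.
\end{theorem}

\begin{proof}
Let $\dim(q)=2m$, and write $m=2^r(a+1)+j$ with $0\leq j<2^r$. The condition $m>2^{r+1}$ gives $a+j\geq 2$. So, in Theorem \ref{MAINcob},
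$$
c=m-1-a(2^r-1)=2^r+a+j-1>2^r .
$$
Apply that theorem to the reduction modulo $2$ of the homomorphism $\laz\to\zz_{(2)}[v_r]$. We obtain $x\in\tau^cK(r)^*(Q)$ such that $\kappa(x)$
is invertible in $\zz_{(2)}$.

By Theorem \ref{SSsplit}, the ring $K(r)^*(Q)$ coincides with $K(r)^*(Q_{k'})$. By Lemma \ref{gen}, it is generated over $\zz_{(2)}[h]$ by $1$ and $l$.
Write $x=\alpha(h)+\beta(h)l$. Since $\beta(0)=\kappa(x)$ and $h$ is nilpotent, $\beta(h)$ is invertible. Hence
$$
K(r)^*(Q)=\zz_{(2)}[h]+\tau^cK(r)^*(Q),
$$
and $\gr^{2^r}K(r)^*(Q)\cong\zz_{(2)}$ by Lemma \ref{graded}.

P.Sechin proved in \cite[Proposition 6.2]{Se} that, for any smooth $X$ and $1\leq p\leq 2^r$, there is an isomorphism
$\gr^pK(r)^*(X)\cong\CH^p(X)\otimes\zz_{(2)}$. It is given by his Chern classes on $K(r)^*$, which are constructed by means of
A.Vishik's classification of non-additive operations \cite{Vi}. So $\CH^{2^r}(Q)$ has no $2$-torsion, and hence no torsion.

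By the Arason--Pfister Hauptsatz, a non-zero anisotropic form from $I^{r+2}$ has dimension at least $2^{r+2}$, with equality exactly
for the forms similar to $(r+2)$-fold Pfister forms. For these, $\CH^{2^r}(Q)$ has an element of order $2$ by the computation of M.Rost \cite{Ro}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS}
M.\,Ando, J.\,Morava, H.\,Sadofsky, {\it Completions of $\zz/(p)$-Tate cohomology of periodic spectra}, Geom. Topol. {\bf 2} (1998), 145--174.

\bibitem{EKM}
R.\,Elman, N.\,Karpenko, A.\,Merkurjev, {\it The algebraic and geometric theory of quadratic forms}, AMS Colloquium Publ. {\bf 56}, 2008.

\bibitem{GS}
J.\,P.\,C.\,Greenlees, H.\,Sadofsky, {\it The Tate spectrum of $v_n$-periodic complex oriented theories}, Math. Z. {\bf 222} (1996), 391--405.

\bibitem{HKR}
M.\,Hopkins, N.\,Kuhn, D.\,Ravenel, {\it Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. {\bf 13} (2000), 553--594.

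\bibitem{HLS}
Y.\,Hu, A.\,Laghribi, P.\,Sun, {\it Chow groups of quadrics in characteristic two}, arXiv:2101.03001.

\bibitem{KRS}
B.\,Kahn, M.\,Rost, R.\,Sujatha, {\it Unramified cohomology of quadrics, I}, Amer. J. Math. {\bf 120} (1998), 841--891.

\bibitem{Ka90}
N.\,Karpenko, {\it Algebro-geometric invariants of quadratic forms}, Algebra i Analiz {\bf 2} (1990), no.1, 141--162.

\bibitem{Ka91}
N.\,Karpenko, {\it Chow groups of quadrics and the stabilization conjecture}, Adv. Soviet Math. {\bf 4} (1991), 3--8.

\bibitem{Ka95}
N.\,Karpenko, {\it Chow groups of quadrics and index reduction formula}, Nova J. Algebra Geom. {\bf 3} (1995), 357--379.

\bibitem{Ka96}
N.\,Karpenko, {\it Order of torsion in $\CH^4$ of quadrics}, Doc. Math. {\bf 1} (1996), 57--65.

\bibitem{KM}
N.\,Karpenko, A.\,Merkurjev, {\it Chow groups of projective quadrics}, Algebra i Analiz {\bf 2} (1990), no.3, 218--235.

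\bibitem{LM}
M.\,Levine, F.\,Morel, {\it Algebraic cobordism}, Springer Monographs in Mathematics, Springer, 2007.

\bibitem{Qu71}
D.\,Quillen, {\it Elementary proofs of some results of cobordism theory using Steenrod operations}, Adv. Math. {\bf 7} (1971), 29--56.

\bibitem{Qu73}
D.\,Quillen, {\it Higher algebraic K-theory: I}, Lecture Notes in Math. {\bf 341}, Springer, 1973, 85--147.

\bibitem{Ro}
M.\,Rost, {\it Some new results on the Chowgroups of quadrics}, preprint, 1990.

\bibitem{Se}
P.\,Sechin, {\it Chern classes from Morava K-theories to $p^n$-typical oriented theories}, arXiv:1805.09050.

\bibitem{SS}
P.\,Sechin, N.\,Semenov, {\it Applications of the Morava K-theory to algebraic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 54} (2021), 945--990.

\bibitem{Sw}
R.\,Swan, {\it K-theory of quadric hypersurfaces}, Ann. of Math. {\bf 122} (1985), 113--153.

\bibitem{Vi}
A.\,Vishik, {\it Operations and poly-operations in Algebraic Cobordism}, Adv. Math. {\bf 366} (2020), 107066.

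\bibitem{Vo}
V.\,Voevodsky, {\it Motivic cohomology with $\zz/2$-coefficients}, Publ. Math. IHES {\bf 98} (2003), 59--104.

\end{thebibliography}

\end{document}
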